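\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\KG}{\mathcal K_{G}}
\newcommand{\Ko}{\mathcal K_{o}^{n}}
\newcommand{\Cq}{\widetilde C_q}
\newcommand{\Wq}{\widetilde W_{n-q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The dual Minkowski problem by truncation]{The Group-Invariant Dual Minkowski Problem by Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Math Subject Classification}: 52A40, 52A38}
\thanks{{\it Keywords}: dual Minkowski problem, logarithmic Minkowski problem, group symmetry, subspace concentration, truncation}

\begin{abstract}
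We give a short proof of Shan's characterization, for $0<q\le n$, of the $q$-th dual curvature measures of convex bodies invariant under a group $G\subset O(n)$ without nonzero fixed points. Existence follows from one comparison: a nearly flat body is improved by cutting it down to half its size in its long directions. No John ellipsoids, spherical partitions or barrier bodies are needed. We also show that the conditions on invariant subspaces imply the same conditions on all subspaces, which for $1<q<n$ answers a question of Shan.
\end{abstract}

\maketitle

\section{Introduction}

Minkowski problems ask which measures on the unit sphere arise from convex bodies by differentiating a geometric functional. For the dual quermassintegrals, the resulting measures are the dual curvature measures $\Cq(K,\cdot)$ of Huang, Lutwak, Yang, and Zhang \cite{HLYZ}, who posed the dual Minkowski problem:

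\smallskip
\textit{For a fixed real number $q$, which finite Borel measures on $\Sph$ have the form $\Cq(K,\cdot)$ with $K$ a convex body?}
\smallskip

For $q=n$ the measure in question is the cone-volume measure $V_K$, and one speaks of the logarithmic Minkowski problem. Its even case was settled by B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ}. The even case for $0<q<n$ was settled in the series of papers \cite{HLYZ,BHP,Zhao,BLYZZ}. In both cases the answer is a bound on the mass that a subspace may carry. Necessary conditions without central symmetry were obtained in \cite{HL,BH,EH}.

Following work of B\"or\"oczky, Kov\'acs, Mui, and Zhang \cite{BKMZ} on measures with a density, Shan \cite{Shan} replaced central symmetry by invariance under a subgroup $G\subset O(n)$ whose only fixed point is the origin. Throughout the paper $G$ is such a group, not necessarily closed, and $\KG$ is the class of convex bodies $K\subset\R^n$ with $gK=K$ for all $g\in G$. A subspace $L$ is \emph{proper} if $0<\dim L<n$. For a nonzero finite Borel measure $\mu$ on $\Sph$, we abbreviate $\mu(\Sph\cap L)$ to $\mu(L)$ and $\mu(\Sph)$ to $|\mu|$.

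\medskip
\noindent\textbf{$G$-invariant $q$-th subspace mass inequality.}
Every proper $G$-invariant subspace $L$ satisfies
\begin{equation}\label{mass}
\frac{\mu(L)}{|\mu|}<\min\left\{\frac{\dim L}{q},1\right\}.
\end{equation}

\begin{theorem}[Shan]\label{thm:q}
Let $0<q<n$. A nonzero finite $G$-invariant Borel measure on $\Sph$ equals $\Cq(K,\cdot)$ for some $K\in\KG$ if and only if it satisfies the $G$-invariant $q$-th subspace mass inequality.
\end{theorem}

At $q=n$ equality is allowed, provided that the measure splits.

\medskip
\noindent\textbf{$G$-invariant subspace concentration condition.}
Every proper $G$-invariant subspace $L$ satisfies
\begin{equation}\label{scc}
\frac{\mu(L)}{|\mu|}\le\frac{\dim L}{n},
\end{equation}
and in case of equality $L$ has a complementary subspace $\widetilde L$ with $\mu(L)+\mu(\widetilde L)=|\mu|$.

\begin{theorem}[Shan]\label{thm:log}
A nonzero finite $G$-invariant Borel measure on $\Sph$ equals $V_K$ for some $K\in\KG$ if and only if it satisfies the $G$-invariant subspace concentration condition.
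\end{theorem}

The purpose of this paper is to prove these two theorems more simply. Their main difficulty is to show that the functional
\begin{equation}\label{Phi}
\Phi(K)=\frac1q\log\Wq(K)-\frac1{|\mu|}\int_{\Sph}\log h_K\,d\mu
\end{equation}
attains its maximum on $\KG$ under \eqref{mass}. Here $\Wq$ is the dual quermassintegral and $h_K$ is the support function. Shan, following \cite{BLYZ,BLYZZ}, bounds both terms by the semi-axes of the John ellipsoid. The second term requires a spherical partition and a summation by parts. The first requires barrier bodies and a separate argument for certain integer values of $q$. The later proof of B\"or\"oczky, Mui, and Zhang \cite{BMZ}, which also covers weighted measures, follows the same plan and uses Chen's estimates for boxes \cite{Chen}. See also \cite{LLS} for a general variational principle for even data.

We bound neither term. We only estimate how they change under one truncation. Suppose that $K$ is thin in the directions of a $k$-dimensional invariant subspace $L$ and not thin in the directions of $L^\perp$. Replace $K$ by
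\[
K'=K\cap\bigl(\tfrac12K+L\bigr).
\]
As the thickness tends to zero, the first term of $\Phi$ loses at most $(1-\min\{k/q,1\})\log2$, by a geometric series. The second gains at least $(1-\mu(L)/|\mu|)\log2$, by Fatou's lemma. Inequality \eqref{mass} says exactly that the gain exceeds the loss. Hence the maximizers of $\Phi$ subject to $j^{-1}B^n\subset K\subset B^n$ cannot flatten as $j\to\infty$. This argument involves a single subspace, ignores the rates at which different directions collapse, and is the same for all $q>0$. To our knowledge it is new even for $G=\{\pm I\}$.

Necessity for $q<n$ is deduced from the case $q=n$ by intersecting $K$ with balls. The remaining steps are short forms of known arguments and are credited where they occur. Besides textbook convexity and measure theory, we use only the construction of $\Cq$ and its variational formula from \cite{HLYZ}. In particular we do not assume the theorem of B\"or\"oczky and Henk \cite{BH} or the lemma on complementary subspaces from \cite{BLYZ}, both of which enter the proof of Theorem~\ref{thm:log} in \cite{Shan}.

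The reduction to $q=n$ has a further consequence.

\begin{theorem}\label{thm:all}
Let $\mu$ be a nonzero finite $G$-invariant Borel measure on $\Sph$.

\noindent\textup{(i)} If $\mu$ satisfies the $G$-invariant subspace concentration condition, then \eqref{scc} and its equality clause hold for every proper subspace.

\noindent\textup{(ii)} If $0<q<n$ and $\mu$ satisfies the $G$-invariant $q$-th subspace mass inequality, then \eqref{mass} holds for every proper subspace.
\end{theorem}

The converses are trivial. Part (i) is \cite[Theorem 1.3]{Shan}, and part (ii) answers the question at the end of \cite[Section 7]{Shan} for $1<q<n$.

\section{Preliminaries}

Our reference for convexity is \cite{Schneider}. We write $B^n$ for the unit ball, $V_k$ for $k$-dimensional volume, $P_L$ for the orthogonal projection onto a subspace $L$, and $K|L=P_LK$. The class of convex bodies with the origin in their interior is $\Ko$. The support and radial functions are
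\[
h_K(v)=\max_{x\in K}\ip xv,\qquad \rho_K(u)=\max\{r\ge0:ru\in K\}.
\]
Spherical Lebesgue measure is denoted by $du$; on the unit sphere of a line it is counting measure.

Let $K\in\Ko$ and $q>0$. For a Borel set $\eta\subset\Sph$, let $\alpha_K^*(\eta)$ be the set of $u\in\Sph$ such that $K$ has an outer normal at $\rho_K(u)u$ belonging to $\eta$. The $q$-th dual curvature measure is the Borel measure
\[
\Cq(K,\eta)=\frac1n\int_{\alpha_K^*(\eta)}\rho_K(u)^q\,du .
\]
It is homogeneous of degree $q$ in $K$, and it is $G$-invariant if $K$ is. By polar coordinates, its total mass is
\[
\Wq(K)=m_q(K),\qquad\text{where}\quad m_q(A)=\frac qn\int_A|x|^{q-n}\,dx .
\]
Likewise, $V_K(\eta)=\widetilde C_n(K,\eta)$ is the volume of the union of the segments $[0,x]$, where $x$ runs over the boundary points with an outer normal in $\eta$.

A positive continuous function $h$ on $\Sph$ has the Wulff shape
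\[
[h]=\{x\in\R^n:\ip xv\le h(v)\text{ for all }v\in\Sph\},
\]
which satisfies $h_{[h]}\le h$ and $[h_K]=K$. The variational formula of \cite{HLYZ} states that, for $K\in\Ko$ and $\varphi\in C(\Sph)$,
\begin{equation}\label{var}
\frac{d}{dt}\Big|_{t=0}\Wq\bigl([h_Ke^{t\varphi}]\bigr)=q\int_{\Sph}\varphi\,d\Cq(K,\cdot).
\end{equation}

The Brunn--Minkowski inequality states that
\[
V_m((1-t)A+tA')^{1/m}\ge(1-t)V_m(A)^{1/m}+tV_m(A')^{1/m}
\]
for nonempty compact convex sets $A,A'\subset\R^m$ and $0<t<1$. If $A$ and $A'$ have the same positive volume, equality holds only when they are translates. For a proper subspace $L$ of dimension $k$, the \emph{section function of $K$ over $L$} is
\[
f(y)=V_{n-k}\bigl(K\cap(y+L^\perp)\bigr),\qquad y\in K|L .
\]
By the Brunn--Minkowski inequality, $f^{1/(n-k)}$ is concave. In particular, $f$ is positive and continuous in the relative interior of $K|L$.

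The stabilizer in $O(n)$ of a convex body, of a subspace, or of a finite Borel measure on $\Sph$ is closed; for a measure, test against continuous functions. Replacing $G$ by its closure therefore changes none of our statements, and \emph{we assume from now on that $G$ is compact}. The orthogonal complement of an invariant subspace is invariant.

The centroid of a nonempty bounded $G$-invariant convex set, taken in its affine hull, is fixed by $G$ and so is the origin. Hence \emph{every such set contains the origin in its relative interior}. In particular, $\KG\subset\Ko$.

If $n=1$, then $G=\{\pm I\}$, there are no proper subspaces, and every nonzero finite even measure is realized by a symmetric segment. All three theorems are then trivial, so we take $n\ge2$.

\section{Concentration on invariant subspaces}

This section proves necessity in Theorems~\ref{thm:q} and~\ref{thm:log}. The first lemma, which is also the basis of the existence proof, uses an idea of Anderson \cite{Anderson} and Mudholkar \cite{Mudholkar}.

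\begin{lemma}\label{lem:mono}
Let $f$ be the section function of $K\in\KG$ over a proper $G$-invariant subspace $L$. Then $f(ty)\ge f(y)$ for $y\in K|L$ and $0\le t\le1$.
\end{lemma}

\begin{proof}
The set $\{z\in K|L:f(z)\ge f(y)\}$ is bounded, convex and $G$-invariant. It contains $y$, hence the origin, hence $ty$.
\end{proof}

The next two lemmas need no symmetry. They follow the treatment of the even case in \cite{BLYZ}. In both, $K\in\Ko$, $L$ is a proper subspace of dimension $k$, $f$ is the section function of $K$ over $L$, and $D=K|L$ is regarded as a convex body in $L$.

\begin{lemma}\label{lem:cone}
For every Borel set $\eta\subset\Sph\cap L$,
\begin{equation}\label{cone}
V_K(\eta)=\frac1n\int_{\alpha_D^*(\eta)}f(\rho_D(u)u)\,\rho_D(u)^k\,du .
\end{equation}
In particular, if $f$ is constant, then
\begin{equation}\label{product}
\frac{V_K(\eta)}{V_n(K)}=\frac kn\,\frac{V_D(\eta)}{V_k(D)} .
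\end{equation}
\end{lemma}

\begin{proof}
Since $h_K=h_D$ on $L$, a vector $v\in\eta$ is an outer normal of $K$ at $x\in K$ exactly when it is an outer normal of $D$ at $P_Lx$. So $V_K(\eta)$ is the volume of the union of the cones with apex $0$ over the sections $K\cap(\rho_D(u)u+L^\perp)$, $u\in\alpha_D^*(\eta)$. For such $u$ and $0<r\le\rho_D(u)$, the fiber of this union over $ru$ is that section dilated by $r/\rho_D(u)$. Polar coordinates in $L$ give
\[
V_K(\eta)=\int_{\alpha_D^*(\eta)}\int_0^{\rho_D(u)}\Bigl(\frac r{\rho_D(u)}\Bigr)^{n-k}f(\rho_D(u)u)\,r^{k-1}\,dr\,du,
\]
which is \eqref{cone}. If $f\equiv c$, then $V_K(\eta)=\frac kn\,cV_D(\eta)$ and $V_n(K)=cV_k(D)$.
\end{proof}

\begin{lemma}\label{lem:split}
If $f$ is constant in the interior of $D$, then $L$ has a complementary subspace $\widetilde L$ with $V_K(L)+V_K(\widetilde L)=V_n(K)$.
\end{lemma}

\begin{proof}
Write $K(y)=K\cap(y+L^\perp)$. For interior points $y,z$ of $D$ and $0<t<1$, convexity gives
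\[
(1-t)K(y)+tK(z)\subset K((1-t)y+tz).
\]
The three sections have the same positive volume. By the Brunn--Minkowski inequality, the inclusion is an equality and $K(y)$, $K(z)$ are translates. Thus $K(y)=K(0)+\tau(y)$, where $\tau$ preserves convex combinations, $\tau(0)=0$ and $P_L\tau(y)=y$. So $\tau$ extends to a linear map on $L$ whose image $N$ is complementary to $L^\perp$. Taking closures, $K=K(0)+\tau(D)$.

The subspace $\widetilde L=N^\perp$ is complementary to $L$. The sections of $K$ over $L$ are translates of $K(0)$, and those over $\widetilde L$ are translates of $\tau(D)$. By \eqref{product}, $V_K(L)=\frac knV_n(K)$ and $V_K(\widetilde L)=\frac{n-k}nV_n(K)$.
\end{proof}

In \cite{BHP,Shan}, the weight $|x|^{q-n}$ is decomposed into indicator functions of balls inside each section. We apply this decomposition to the whole body instead.

\begin{theorem}\label{thm:nec}
Let $K\in\KG$. Then $V_K$ satisfies the $G$-invariant subspace concentration condition, and for $0<q<n$ the measure $\Cq(K,\cdot)$ satisfies the $G$-invariant $q$-th subspace mass inequality.
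\end{theorem}

\begin{proof}
Let $L$ be a proper invariant subspace, with $k,D,f$ as above. By \eqref{cone} and polar coordinates,
\[
V_n(K)-\frac nkV_K(L)=\int_{\Sph\cap L}\int_0^{\rho_D(u)}\bigl(f(ru)-f(\rho_D(u)u)\bigr)r^{k-1}\,dr\,du .
\]
The integrand is nonnegative by Lemma~\ref{lem:mono}, which proves \eqref{scc}. If equality holds, then $f$ is constant on almost every open segment $(0,\rho_D(u)u)$. By continuity, $f=f(0)$ in the interior of $D$, and Lemma~\ref{lem:split} applies.

Now let $0<q<n$ and $\Omega=\alpha_K^*(\Sph\cap L)$. If $u\in\Omega$ and $\rho_K(u)\le R$, then $\rho_K(u)u$ is also a boundary point of $K\cap RB^n$ with an outer normal in $L$. Since $K\cap RB^n\in\KG$, the first part gives
\begin{equation}\label{balls}
\frac1n\int_{\Omega\cap\{\rho_K\le R\}}\rho_K(u)^n\,du\le V_{K\cap RB^n}(L)\le\frac knV_n(K\cap RB^n).
\end{equation}
For small $R>0$ the left side is zero and the right side is positive. Integrate over $R>0$ against $(n-q)R^{q-n-1}\,dR$, a measure that gives $[s,\infty)$ the mass $s^{q-n}$. By Fubini's theorem,
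\[
\Cq(K,L)=\frac1n\int_\Omega\rho_K(u)^q\,du<\frac kn\int_K|x|^{q-n}\,dx=\frac kq\,\Wq(K).
\]
Finally, a boundary point $x$ with an outer unit normal $v\in L$ has $|P_Lx|\ge h_K(v)\ge\min_{\Sph}h_K>0$. So $\Omega$ misses a neighborhood of $\Sph\cap L^\perp$, and $\Cq(K,L)<\Wq(K)$.
\end{proof}

\section{An estimate for truncated bodies}

The following lemma is the only estimate needed for existence.

\begin{lemma}\label{lem:cut}
Let $q>0$, and let $K_j\in\KG$ converge in the Hausdorff metric to a compact convex set $K_\infty\ne\{0\}$ with empty interior. Then $E=\operatorname{span}K_\infty$ and $L=E^\perp$ are proper $G$-invariant subspaces. With $k=\dim L$, the bodies
\[
K_j'=K_j\cap\bigl(\tfrac12K_j+L\bigr)\in\KG
\]
have the following properties.

\noindent\textup{(i)} There is $c>0$ such that $K_j\cap cB^n\subset K_j'$ for all large $j$.

\noindent\textup{(ii)} For every $v\in\Sph\setminus L$, we have $h_{K_j}(v)/h_{K_j'}(v)\to2$.

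\noindent\textup{(iii)} $\displaystyle\liminf_{j\to\infty}\Wq(K_j')/\Wq(K_j)\ge\min\{2^{k-q},1\}$.
\end{lemma}

\begin{proof}
The set $K_\infty$ is $G$-invariant, so it contains the origin in its relative interior. Hence $E$ is its affine hull, and $E$ and $L$ are proper and invariant. Put $D_j=K_j|E$, so that
\[
K_j'=\{x\in K_j:P_Ex\in\tfrac12D_j\}.
\]
We have $D_j\to K_\infty$ and $\varepsilon_j:=\max_{x\in K_j}|P_Lx|\to0$. In particular there is $c>0$ with $E\cap cB^n\subset\frac12D_j$ for large $j$, which gives (i).

The Hausdorff distance between $K_j'$ and its projection $K_j'|E=\frac12D_j$ is at most $\varepsilon_j$. So $K_j'\to\frac12K_\infty$. Since $h_{K_\infty}>0$ outside $L$, this gives (ii).

For (iii), put $A_j=D_j\setminus\frac12D_j$ and consider the disjoint shells
\[
S_{j,i}=\{x\in K_j:P_Ex\in2^{-i}A_j\},\qquad i=0,1,2,\dots
\]
The truncation removes exactly $S_{j,0}$. Fix $i$ and let $j\to\infty$. On $S_{j,i}$ we have $|P_Ex|\ge2^{-i}c$ and $|P_Lx|\le\varepsilon_j$, so $|x|/|P_Ex|\to1$ uniformly. If $f_j$ is the section function of $K_j$ over $E$, it follows that
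\begin{equation}\label{shell}
m_q(S_{j,i})=(1+o(1))\,\frac qn\int_{2^{-i}A_j}|y|^{q-n}f_j(y)\,dy .
\end{equation}
Set $\theta=2^{k-q}$. Since $\dim E=n-k$, a change of variables and Lemma~\ref{lem:mono} give
\begin{align*}
\int_{2^{-i}A_j}|y|^{q-n}f_j(y)\,dy
&=\theta^i\int_{A_j}|y|^{q-n}f_j(2^{-i}y)\,dy\\
&\ge\theta^i\int_{A_j}|y|^{q-n}f_j(y)\,dy .
\end{align*}
Using \eqref{shell} for $i$ and for $0$, we get $m_q(S_{j,i})\ge(\theta^i-o(1))\,m_q(S_{j,0})$. Summing over $0\le i\le N$, for fixed $N$, yields
\[
\limsup_{j\to\infty}\frac{m_q(S_{j,0})}{m_q(K_j)}\le\frac1{1+\theta+\dots+\theta^N}.
\]
As $N\to\infty$, the right side tends to $1-\min\{\theta,1\}$. Since $m_q(K_j')=m_q(K_j)-m_q(S_{j,0})$, this proves (iii).
\end{proof}

\section{Existence of invariant solutions}

In this section $\mu$ is a nonzero finite $G$-invariant Borel measure on $\Sph$, and $q>0$. The functional $\Phi$ in \eqref{Phi} is continuous on $\Ko$ and unchanged by dilations. We begin with the usual first variation argument \cite{HLYZ}, with invariant test functions as in \cite{BKMZ,Shan}.

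\begin{proposition}\label{prop:EL}
If $K$ maximizes $\Phi$ on $\KG$, then $\mu$ is the $q$-th dual curvature measure of a dilate of $K$.
\end{proposition}

\begin{proof}
Dilate $K$ so that $\Wq(K)=|\mu|$. Let $\varphi\in C(\Sph)$ be $G$-invariant. Then $K_t=[h_Ke^{t\varphi}]$ belongs to $\KG$ and $h_{K_t}\le h_Ke^{t\varphi}$, so for all real $t$,
\[
0\ge\Phi(K_t)-\Phi(K)\ge\frac1q\log\frac{\Wq(K_t)}{|\mu|}-\frac t{|\mu|}\int_{\Sph}\varphi\,d\mu .
\]
The right side vanishes at $t=0$, so it has a maximum there. By \eqref{var}, $\int\varphi\,d\Cq(K,\cdot)=\int\varphi\,d\mu$. Both measures are invariant, so neither integral changes when an arbitrary continuous $\varphi$ is replaced by its Haar average over $G$. The identity therefore holds for all $\varphi\in C(\Sph)$.
\end{proof}

\begin{theorem}\label{thm:strict}
Let $q>0$. If $\mu$ satisfies the $G$-invariant $q$-th subspace mass inequality, then $\mu=\Cq(K,\cdot)$ for some $K\in\KG$.
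\end{theorem}

\begin{proof}
By Blaschke's selection theorem, the classes
\[
\mathcal A_j=\{K\in\KG:j^{-1}B^n\subset K\subset B^n\},\qquad j=1,2,\dots,
\]
are compact. Let $K_j$ maximize $\Phi$ on $\mathcal A_j$. After enlarging $K_j$ by a dilation, we may assume that it touches $\Sph$. Along a subsequence, to which we restrict $j$, the bodies $K_j$ converge to a $G$-invariant compact convex set $K_\infty\ne\{0\}$.

Suppose that $K_\infty$ has empty interior, and take $L$, $k$ and $K_j'$ from Lemma~\ref{lem:cut}. By (i), $K_j'\in\mathcal A_j$ for large $j$. We have
\[
\Phi(K_j')-\Phi(K_j)=\frac1q\log\frac{\Wq(K_j')}{\Wq(K_j)}+\frac1{|\mu|}\int_{\Sph}\log\frac{h_{K_j}}{h_{K_j'}}\,d\mu ,
\]
and the integrand is nonnegative because $K_j'\subset K_j$. Apply (iii) to the first term, and (ii) with Fatou's lemma to the second:
\[
\liminf_{j\to\infty}\bigl(\Phi(K_j')-\Phi(K_j)\bigr)
\ge\Bigl(\min\Bigl\{\frac kq,1\Bigr\}-1\Bigr)\log2+\Bigl(1-\frac{\mu(L)}{|\mu|}\Bigr)\log2 .
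\]
The right side is positive by \eqref{mass}. This contradicts the maximality of $K_j$.

Hence $K_\infty\in\KG$. Every $K\in\KG$ has a dilate that lies in $\mathcal A_j$ for all large $j$, so $\Phi(K)\le\lim\Phi(K_j)=\Phi(K_\infty)$. Proposition~\ref{prop:EL} completes the proof.
\end{proof}

It remains to allow equality when $q=n$. We use the induction of \cite{BLYZ}, together with the observation from \cite{Shan} that the complementary subspace is automatically invariant.

\begin{theorem}\label{thm:equal}
If $\mu$ satisfies the $G$-invariant subspace concentration condition, then $\mu=V_K$ for some $K\in\KG$.
\end{theorem}

\begin{proof}
We use induction on $n$, starting from the trivial case $n=1$. By Theorem~\ref{thm:strict} with $q=n$, we may assume that $\mu(L)=\frac kn|\mu|$ for a proper invariant subspace $L$ of dimension $k$. Let $\widetilde L$ be the complement provided by the hypothesis. Let $M$ be the linear span of the support of the restriction of $\mu$ to $\Sph\setminus L$. Then $M$ is invariant, $M\subset\widetilde L$, and $\mu(M)=\frac{n-k}n|\mu|$. By \eqref{scc}, $\dim M\ge n-k$, so $M=\widetilde L$.

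The restriction of $\mu$ to $\Sph\cap L$ satisfies the invariant subspace concentration condition in $L$. Indeed, a proper invariant subspace $U$ of $L$ has
\[
\mu(U)\le\frac{\dim U}n|\mu|=\frac{\dim U}k\mu(L).
\]
In case of equality, $\mu$ is concentrated on $U\cup\widetilde U$ for some complement $\widetilde U$ of $U$ in $\R^n$, and $\widetilde U\cap L$ is the required complement in $L$. The same holds for $M$, and $G$ fixes no nonzero point of either subspace. By induction, there are invariant convex bodies $D\subset L$ and $D'\subset M$ whose cone-volume measures are the two restrictions of $\mu$.

The map $x\mapsto(P_Lx,P_Mx)$ is a linear isomorphism from $\R^n$ onto $L\times M$ that commutes with $G$. Let $K\in\KG$ be the preimage of $D\times D'$. Then $K|L=D$, and the sections of $K$ over $L$ are translates of one another, being the preimages of the sets $\{y\}\times D'$. By \eqref{product}, for Borel sets $\eta\subset\Sph\cap L$,
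\[
\frac{V_K(\eta)}{V_n(K)}=\frac kn\,\frac{\mu(\eta)}{\mu(L)}=\frac{\mu(\eta)}{|\mu|}.
\]
In the same way, the probability measures $V_K/V_n(K)$ and $\mu/|\mu|$ agree on subsets of $\Sph\cap M$. The second is concentrated on $L\cup M$, so they are equal. A dilate of $K$ is the required body.
\end{proof}

Theorem~\ref{thm:q} follows from Theorems~\ref{thm:nec} and~\ref{thm:strict}. Theorem~\ref{thm:log} follows from Theorems~\ref{thm:nec} and~\ref{thm:equal}.

\section{A consequence for arbitrary subspaces}

To pass to subspaces that are not invariant, we replace Lemma~\ref{lem:mono} by Jensen's inequality. This idea and the next proposition are due to Henk and Linke \cite{HL} for polytopes and to B\"or\"oczky and Henk \cite{BH} in general. We include the proof, since little has to be added to Section~3.

\begin{proposition}\label{prop:centered}
If a convex body $K$ has its centroid at the origin, then $V_K$ satisfies \eqref{scc} and its equality clause for every proper subspace $L$.
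\end{proposition}

\begin{proof}
Let $k,D,f$ be as in Lemma~\ref{lem:cone}. Fix $u\in\Sph\cap L$, and put $\rho=\rho_D(u)$ and $\phi(r)=f(ru)$. On $[0,\rho)$ the function $\log\phi$ is concave and locally Lipschitz, so $r\phi'(r)\le\phi(r)\log(\phi(r)/\phi(0))$ almost everywhere. Concavity of $\phi^{1/(n-k)}$ gives $\phi(\rho)\le\lim_{r\uparrow\rho}\phi(r)$. Integrating $(r^k\phi)'$, we obtain
\[
\rho^k\phi(\rho)\le\int_0^\rho\Bigl(k+\log\frac{\phi(r)}{\phi(0)}\Bigr)\phi(r)\,r^{k-1}\,dr .
\]
The function $\psi(x)=(f(P_Lx)/f(0))^{1/(n-k)}$ is concave on $K$ and equals $1$ at the centroid. Integrating over $u$, and using \eqref{cone}, $\log\psi\le\psi-1$ and Jensen's inequality, we find
\[
\frac{nV_K(L)-kV_n(K)}{n-k}\le\int_K\log\psi\,dx\le\int_K(\psi-1)\,dx\le0 .
\]
Equality forces $\psi=1$ almost everywhere. Then $f$ is constant in the interior of $D$, and Lemma~\ref{lem:split} applies.
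\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Every body in $\KG$ has its centroid at the origin. So (i) follows, as in \cite{Shan}, from Theorem~\ref{thm:equal} and Proposition~\ref{prop:centered}.

For (ii), Theorem~\ref{thm:strict} gives $K\in\KG$ with $\mu=\Cq(K,\cdot)$. Proposition~\ref{prop:centered} applies to every $K\cap RB^n$, so \eqref{balls} holds for every proper subspace $L$. The part of the proof of Theorem~\ref{thm:nec} that follows \eqref{balls} does not use the invariance of $L$, and it gives \eqref{mass}.
\end{proof}

\end{document}
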